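\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{defi}{Definition:}[section]
\newtheorem{theo}[defi]{Theorem:}
\newtheorem{prop}[defi]{Proposition:}
\newtheorem{lemma}[defi]{Lemma:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[defi]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[defi]{Example:}}

\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$\medskip}

\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EM}{\mathcal{E}_{\mathrm{M}}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
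\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\dv}{\,\mathrm{dvol}}

\begin{document}

\title{The Margulis-Ruelle Inequality and Pesin's Formula for Nonautonomous Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Margulis-Ruelle inequality and a Pesin entropy formula for every sequence of self-maps of a compact manifold which is bounded in the $\CC^\infty$-topology. No stationarity, hyperbolicity, invertibility or Lyapunov regularity is assumed. For every initial measure, Kawan's metric entropy is at most the mean growth rate of the Jacobian of the map which sends a point to its orbit segment, and hence at most the integrated sum of the positive Lyapunov exponents. For absolutely continuous initial measures, the entropy equals this growth rate. For $\CC^r$-bounded sequences we find the optimal error terms. In particular, both statements fail for every finite $r$, even for volume-preserving diffeomorphisms.
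\end{abstract}

\section{Introduction}

Two theorems tie the entropy of a smooth dynamical system to its derivative. The Margulis-Ruelle inequality \cite{Rue} bounds the entropy of any invariant measure of a $\CC^1$-map by the integrated sum of the positive Lyapunov exponents. Pesin's formula \cite{Pes} gives equality for a $\CC^{1+\alpha}$-diffeomorphism with an absolutely continuous invariant measure. Both have been extended to random dynamical systems (cf.~Ledrappier and Young \cite{LYo}, Liu and Qian \cite{LQi}) and recently to flows of time-periodic Sobolev vector fields (cf.~Bru\'e et al.~\cite{BCJ}). In all these settings the dynamical law is stationary, and the proofs rest on ergodic theorems.

For an arbitrary sequence of maps $f_1,f_2,\ldots$, topological entropy was defined by Kolyada and Snoha \cite{KSn} and metric entropy by Kawan \cite{Ka1}. At the end of \cite{Ka1}, Kawan asked how far the two theorems above carry over to such systems. He obtained entropy formulas for sequences of uniformly expanding $\CC^2$-maps in \cite{Ka2}. There are also results for nonstationary subshifts \cite{KLa} and for sequences of inner functions \cite{EFRS}, and estimates for the topological entropy of time-varying differential equations \cite{YLi}. For general smooth sequences, the question appears to have remained open. Ruelle's covering argument only gives a bound which adds up the expansion over time blocks of fixed length. Without stationarity, this can be much larger than the expansion over the whole time interval. Moreover, Pesin's formula in its literal form is false even for sequences of toral automorphisms (Example \ref{ex_linear}), so one first has to find the right expression.

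In this paper, we answer the question. Let the $f_n$ be self-maps of a compact $d$-dimensional manifold, write $f_1^i = f_i\circ\cdots\circ f_1$, and put
\begin{equation*}
  J_n(x) := \det\left(\sum_{i=0}^{n-1}Df_1^i(x)^*Df_1^i(x)\right)^{1/2},\qquad \chi(\mu) := \limsup_{n\rightarrow\infty}\frac{1}{n}\int\log J_n\rmd\mu.
\end{equation*}
Let $h(\mu)$ be the metric entropy of the system started with the probability measure $\mu$, and let $\lambda_1(x),\ldots,\lambda_d(x)$ be the upper Lyapunov exponents. If the derivatives of each order of the $f_n$ are bounded uniformly in $n$, we prove that
\begin{align}
  h(\mu) &\leq \chi(\mu) \leq \int\sum_{i=1}^d\lambda_i^+\rmd\mu &&\mbox{for every } \mu,\label{eq_introruelle}\\
  h(\mu) &= \chi(\mu) &&\mbox{for every absolutely continuous } \mu.\label{eq_intropesin}
\end{align}
The maps may have critical points, and the images of $\mu$ may degenerate in any way. The result covers every time-dependent vector field with bounded spatial derivatives. As far as we know, it is also new for a single map with a non-invariant initial measure. If only $r$ derivatives are bounded, the relations between $h$ and $\chi$ hold up to an error $dR/r$, where $R$ is the growth rate of the Lipschitz constants, and this error is attained with both signs. Thus the regularity thresholds $\CC^1$ and $\CC^{1+\alpha}$ of the stationary theory both become $\CC^\infty$.

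The function $J_n$ is the volume density of the iterated graph, whose total volume Gromov \cite{Gr2} used to bound the entropy of holomorphic maps. Our proofs use Yomdin's reparametrization method \cite{Yo2,Gr1}. The lower bound for the entropy comes from a version of Yomdin's local volume estimate. For a single $\CC^\infty$-map, that estimate underlies Kozlovski's integral formula for the topological entropy \cite{Koz} and Burguet's lower bound for the entropy of empirical measures \cite{Bu2}, which is the closest earlier result in this direction. Our main new step is the matching upper bound. We count the reparametrizations with Yomdin's quantitative Sard theorem \cite{Yo1}, measuring each new derivative against the metric accumulated along the entire past orbit. The counts for the individual steps then multiply to $J_n$, so no ergodic theorem is needed. A related count, by exterior powers of the one-step derivative of a fixed diffeomorphism, occurs in the tree construction of Ben Ovadia and Burguet \cite{BOB} (see also \cite[Sec.~2]{BLT}).

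The paper is organized as follows. Section \ref{sec_prelims} contains the definition of metric entropy and the tools from semialgebraic geometry. In Section \ref{sec_jac}, we compare $J_n$ with the Lyapunov exponents and prove the covering theorem on which everything else depends. In Section \ref{sec_entropy}, we deduce \eqref{eq_introruelle} and \eqref{eq_intropesin}, a pointwise formula for the measure of Bowen-balls, and a lower bound for singular measures in terms of their dimension. Section \ref{sec_finite} contains the examples of finite smoothness.

\section{Preliminaries}\label{sec_prelims}

\subsection{Notation}

Throughout, $M$ is a compact connected $\CC^\infty$ Riemannian manifold without boundary, of dimension $d\geq1$, with distance $\varrho$ and volume measure $\vol$. We regard $M$ as isometrically embedded in some $\R^N$. We put $I := [0,1]$, $\T := \R/\Z$ and $a^+ := \max\{a,0\}$.

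A \emph{nonautonomous dynamical system} (NDS) on $M$ is a sequence $f_{1,\infty} = \{f_n\}_{n\geq1}$ of maps $f_n:M\rightarrow M$. We write $f_k^0 := \id$, $f_k^n := f_{k+n-1}\circ\cdots\circ f_k$, and
\begin{equation*}
  \varrho_{1,n}(x,y) := \max_{0\leq i<n}\varrho(f_1^i(x),f_1^i(y)),\qquad B_n(x,\eps) := \{y : \varrho_{1,n}(x,y)<\eps\}.
\end{equation*}

For a $\CC^r$-map $u$ between subsets of Euclidean spaces, let
\begin{equation*}
  \|u\|_r := \max_{1\leq s\leq r}\sup_t\|D^su(t)\|.
\end{equation*}
The values of $u$ itself do not enter. By the chain rule, there is a constant $c_r\geq1$ such that
\begin{equation}\label{eq_chain}
  \|u\circ\psi\|_r \leq c_r\|u\|_r \qquad\mbox{whenever } \|\psi\|_r\leq1.
\end{equation}
Fix a tubular neighborhood of $M$ with projection $\pi$, and a smooth cutoff function $\xi$ which is supported in it and equals $1$ on $M$. Each $\CC^r$-map $f:M\rightarrow M$ has the extension $\widehat f := \xi\cdot(f\circ\pi):\R^N\rightarrow\R^N$, and
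\begin{equation}\label{eq_ext}
  \|\widehat f\|_1 \leq c_M\max\{1,\sup_x\|Df(x)\|\}
\end{equation}
with a constant $c_M\geq2$ independent of $f$. For an integer $r\geq1$, we call $f_{1,\infty}$ \emph{$\CC^r$-bounded} if the $f_n$ are of class $\CC^r$ and $\sup_n\|\widehat f_n\|_r<\infty$. We call it \emph{$\CC^\infty$-bounded} if this holds for every $r$. All our systems are at least $\CC^1$-bounded, and we put
\begin{equation*}
  \ell_p := \max\Bigl\{1,\sup_{k,x}\|Df_k^p(x)\|\Bigr\},\qquad R := \lim_{p\rightarrow\infty}\frac{1}{p}\log\ell_p\in[0,\infty).
\end{equation*}
The limit exists by submultiplicativity. For $r=\infty$ we read $dR/r$ as $0$.

If $A$ is a linear map from a $d$-dimensional Euclidean space to another Euclidean space, with singular values $s_1\geq\cdots\geq s_d$, we define
\begin{equation*}
  \Delta(A) := \det(\id + A^*A)^{1/2} = \prod_{i=1}^d(1+s_i^2)^{1/2}.
\end{equation*}
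Then $\Delta(A)\geq1$ and $\Delta(A)\geq\|\wedge^kA\|$ for all $k$. The inequalities $s_i(AB)\leq s_i(A)\|B\|$ and $s_i(A+E)\leq s_i(A)+\|E\|$ give
\begin{equation}\label{eq_delta}
  \Delta(AB)\leq\Delta(A)\quad\mbox{if } \|B\|\leq1,\qquad \Delta(A+E)\leq(1+\|E\|)^d\Delta(A).
\end{equation}

\subsection{Metric Entropy and the Misiurewicz Class}

We recall the definitions from \cite{Ka1}. A Borel probability measure $\mu$ on $M$ generates the invariant sequence $\mu_n := f_1^{n-1}\mu$ of push-forwards. For a sequence $\PC_{1,\infty} = \{\PC_n\}$ of finite Borel partitions of $M$, put
\begin{equation*}
  \PC^n := \bigvee_{i=0}^{n-1}(f_1^i)^{-1}\PC_{i+1},\qquad h(f_{1,\infty};\PC_{1,\infty}) := \limsup_{n\rightarrow\infty}\frac{1}{n}H_\mu(\PC^n),
\end{equation*}
where $H_\mu(\PC) = -\sum_{P\in\PC}\mu(P)\log\mu(P)$. The sequence $\PC_{1,\infty}$, $\PC_n=\{P_{n,j}\}_j$, belongs to the \emph{Misiurewicz class} $\EM$ if $\sup_n\#\PC_n<\infty$ and the following holds. For every $\eta>0$ there are $\delta>0$ and compact sets $C_{n,j}\subset P_{n,j}$ such that $\mu_n(P_{n,j}\backslash C_{n,j})\leq\eta$ and, for each $n$, the sets $C_{n,j}$ have mutual distance at least $\delta$. The \emph{metric entropy} is
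\begin{equation*}
  h(\mu) := h_{\EM}(f_{1,\infty};\mu_{1,\infty}) = \sup_{\PC_{1,\infty}\in\EM}h(f_{1,\infty};\PC_{1,\infty}).
\end{equation*}
For equicontinuous systems, and hence for all systems considered here, $h(\mu)$ is at most the topological entropy $h_{\tp}(f_{1,\infty})$ by \cite[Sec.~4]{Ka1}.

\begin{lemma}\label{lem_mis}
For every Borel probability measure $\mu$ the following assertions hold:
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $\PC_{1,\infty}\in\EM$ such that all elements of all $\PC_n$ have diameter less than $\eps$.
\item[(ii)] For every $\PC_{1,\infty}\in\EM$ and $\zeta>0$ there is $\delta>0$ such that $H_\mu(\PC^n)\leq H_\mu(\QC)+\zeta n$ for all $n$ and all finite Borel partitions $\QC$ into sets of $\varrho_{1,n}$-diameter less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (i), choose $a>0$ such that every cube of side $a$ in $\R^N$ meets $M$ in a set of $\varrho$-diameter less than $\eps$. For $\tau\in[0,a)^N$, let $Z_\tau$ be the set of all $y\in\R^N$ with $y_i\in\tau_i+a\Z$ for some $i$. We have
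\begin{equation*}
  \dist(y,Z_\tau)^{-1/2}\leq\sum_{i=1}^N\dist(y_i-\tau_i,a\Z)^{-1/2},
\end{equation*}
and the mean of the right-hand side over $\tau$ is a finite constant $C$ independent of $y$. By Fubini's theorem, there are $\tau(n)$ with $\int\dist(y,Z_{\tau(n)})^{-1/2}\rmd\mu_n(y)\leq C$. Let $\PC_n$ be the partition of $M$ by the half-open cubes of the grid $\tau(n)+a\Z^N$. Its cardinality is bounded in $n$. Let $C_{n,j}$ consist of the points of $P_{n,j}$ at distance at least $\delta$ from $Z_{\tau(n)}$. These sets are compact and have mutual distance at least $\delta$, and $\mu_n(P_{n,j}\backslash C_{n,j})\leq C\sqrt\delta$. Hence, $\PC_{1,\infty}\in\EM$.

To prove (ii), let $k := \sup_n\#\PC_n$ and take $\delta$ and $C_{n,j}$ for a small $\eta<1/(2k)$. For $Q\in\QC$ and $i<n$, the set $f_1^i(Q)$ meets at most one of the sets $C_{i+1,j}$. So the element of $\QC$ containing $x$ predicts the element of $\PC_{i+1}$ containing $f_1^i(x)$ with error probability at most $k\eta$. By Fano's inequality,
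\begin{equation*}
  H_\mu\bigl((f_1^i)^{-1}\PC_{i+1}\,|\,\QC\bigr)\leq -k\eta\log(k\eta)-(1-k\eta)\log(1-k\eta)+k\eta\log k.
\end{equation*}
This is at most $\zeta$ for small $\eta$. Summing over $i$ gives the assertion.
\end{proof}

\subsection{Semialgebraic Sets}

We say that a semialgebraic set has \emph{bounded complexity} if the ambient dimension and the number and degrees of its defining polynomials are bounded in terms of $d$, $N$ and a fixed integer $r\geq1$. In this subsection, $C$ denotes constants depending only on these bounds. We use three standard facts about such sets (cf.~\cite{Dri,YCo}):
\begin{enumerate}
\item[(S1)] Their images under polynomial maps of degree at most $r$ and their intersections with affine subspaces have bounded complexity. A set of bounded complexity has at most $C$ connected components.
\item[(S2)] If $S$ has bounded complexity and $P$ is a polynomial map of degree at most $r$, then some subset of $S$ of bounded complexity is mapped bijectively onto $P(S)$. Its dimension is $\dim P(S)$.
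\item[(S3)] A subset of $I^d$ of bounded complexity and dimension at most $k$ is a finite union of $\CC^1$-manifolds, and its $k$-dimensional Hausdorff measure is at most $C$.
\end{enumerate}
We also need the Yomdin-Gromov algebraic lemma \cite{Gr1}. Complete proofs are given in \cite{Bu1,BNo}.

\begin{theo}\label{thm_alg}
Every compact set $Y\subset I^{d+N}$ of bounded complexity and dimension at most $d$ is the union of the images of at most $C$ maps $\Psi:I^d\rightarrow Y$ of class $\CC^r$ with $\|\Psi\|_r\leq1$.
\end{theo}

The lemma is often stated for open cubes. The above form follows by applying it with $r+1$ in place of $r$ and extending the maps by continuity.

The next lemma is a form of Yomdin's quantitative Sard theorem for polynomials \cite{Yo1,YCo}. We include a proof, which follows Vitushkin's method of variations.

\begin{lemma}\label{lem_sard}
Let $P:\R^d\rightarrow\R^N$ be a polynomial map of degree at most $r$, let $b\geq1$, and let $S := \{t\in I^d : \Delta(DP(t))\leq b\}$. Then $P(S)$ meets at most $Cb$ of the cubes $z+I^N$, $z\in\Z^N$.
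\end{lemma}

\begin{proof}
Since $\Delta(DP)^2$ is a polynomial, $S$ and $Y := P(S)$ are compact sets of bounded complexity. It suffices to prove the bound for one translated grid $\tau+\Z^N$. For $E\subset\{1,\ldots,N\}$, let $\pi_E:\R^N\rightarrow\R^E$ be the coordinate projection.

Suppose that $Y$ meets a closed cube of this grid. Among the faces of the cube which meet $Y$, including the cube itself, choose one of minimal dimension and call it $F$. Its affine hull is $V=\pi_E^{-1}(y)$ for some $E$ and some $y\in\pi_E(Y)\cap\pi_E(\tau+\Z^N)$. By minimality, $Y$ misses the relative boundary of $F$. Hence, the relative interior of $F$ contains a component of $Y\cap V$. By (S1), each $V$ arises from at most $C$ faces, and each face belongs to at most $2^N$ cubes. So the number of cubes meeting $Y$ is at most
\begin{equation*}
  C\sum_E\#\bigl(\pi_E(Y)\cap\pi_E(\tau+\Z^N)\bigr).
\end{equation*}
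The term with $E=\emptyset$ is at most $1$. If $k := \#E\geq1$, the mean of the corresponding term over $\tau\in I^N$ is the $k$-dimensional Lebesgue measure of $\pi_E(Y)$. By (S2) and (S3), $\pi_E(Y)$ is the image under $\pi_E\circ P$ of a set $S_E\subset S$ of dimension at most $k$ and $k$-dimensional measure at most $C$. On $S_E$ we have $\|\wedge^kDP\|\leq b$. By the area formula, $\pi_E(Y)$ has measure at most $Cb$. Thus, some $\tau$ gives the desired bound.
\end{proof}

\section{The Orbit Jacobian}\label{sec_jac}

\subsection{Definition and Relation to Lyapunov Exponents}

\begin{defi}
For $x\in M$ and $n\geq1$, consider the positive definite quadratic form
\begin{equation*}
  q_n(v) := \sum_{i=0}^{n-1}|Df_1^i(x)v|^2,\qquad v\in T_xM.
\end{equation*}
The \emph{orbit Jacobian} is $J_n(x) := (\det q_n)^{1/2}$, computed in an orthonormal basis of $T_xM$. For a Borel probability measure $\mu$ we put
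\begin{equation*}
  \chi(\mu) := \limsup_{n\rightarrow\infty}\frac{1}{n}\int\log J_n\rmd\mu.
\end{equation*}
\end{defi}

Thus, $J_n$ is the Jacobian of the embedding $x\mapsto(x,f_1(x),\ldots,f_1^{n-1}(x))$ of $M$ into $M^n$. A change of the Riemannian metric changes $J_n$ by a factor bounded uniformly in $n$, so it does not affect $\chi$. From $|v|^2\leq q_n(v)\leq n\ell_1^{2n}|v|^2$ we get a constant $c_0$ with
\begin{equation}\label{eq_apriori}
  0\leq\log J_n\leq c_0n.
\end{equation}
For uniformly expanding maps, $q_n$ is comparable to its last summand. Then $J_n$ is comparable to $|\det Df_1^{n-1}|$, the quantity which appears in \cite{Ka2}.

The Lyapunov exponent of $v\in T_xM\backslash\{0\}$ is $\limsup_n\frac1n\log|Df_1^n(x)v|$. Its values, counted with multiplicity, are Borel functions $\lambda_1(x)\geq\cdots\geq\lambda_d(x)\geq-\infty$, and they are attained on a basis $v_1,\ldots,v_d$ of $T_xM$. We call $x$ \emph{regular} if
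\begin{equation*}
  \lim_{n\rightarrow\infty}\frac1n\log\|\wedge^kDf_1^n(x)\| = \lambda_1(x)+\cdots+\lambda_k(x),\qquad k=1,\ldots,d.
\end{equation*}
For stationary systems, almost every point is regular by the Multiplicative Ergodic Theorem.

\begin{prop}\label{prop_lyap}
For every $\mu$ it holds that $\chi(\mu)\leq\int\sum_i\lambda_i^+\rmd\mu$, with equality if $\mu$-almost every point is regular.
\end{prop}

\begin{proof}
Hadamard's inequality gives $J_n(x)|v_1\wedge\cdots\wedge v_d|\leq\prod_iq_n(v_i)^{1/2}$. The upper exponential growth rate of $q_n(v_i)^{1/2}$ is $\lambda_i^+(x)$. Hence,
\begin{equation*}
  \limsup_{n\rightarrow\infty}\frac1n\log J_n(x)\leq\sum_i\lambda_i^+(x),
\end{equation*}
and the inequality follows from \eqref{eq_apriori} and Fatou's lemma. For $n\geq2$ and all $k$ we have $J_n\geq\Delta(Df_1^{n-1})\geq\max\{1,\|\wedge^kDf_1^{n-1}\|\}$. So $\frac1n\log J_n$ converges to $\sum_i\lambda_i^+$ at regular points, and dominated convergence applies.
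\end{proof}

The following example shows that $\chi$ differs in general from the expressions used in the stationary theory.

\begin{example}\label{ex_linear}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, and let $\kappa>1$ be its larger eigenvalue. Choose $f_n\in\{A,A^{-1}\}$ such that $f_1^n=A^{a_n}$, where $a_n$ moves with unit speed from $0$ through the turning points $1,-2,4,-8,\ldots$. The turning point $(-2)^j$ is reached at time $3\cdot2^j-2$. We have $J_n^2=(\sum_{i<n}\kappa^{2a_i})(\sum_{i<n}\kappa^{-2a_i})$, and therefore
\begin{equation*}
  \log J_n = \Bigl(\max_{i<n}a_i-\min_{i<n}a_i\Bigr)\log\kappa+O(\log n).
\end{equation*}
It follows that
\begin{equation*}
  \limsup_{n\rightarrow\infty}\frac1n\log\max_k\|\wedge^kDf_1^n\| = \frac{\log\kappa}{3},\quad \chi(\vol)=\frac{\log\kappa}{2},\quad \lambda_1^++\lambda_2^+=\frac{2\log\kappa}{3}.
\end{equation*}
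By Theorem \ref{thm_pesin} below, $h(\vol)$ is the middle one of these numbers.
\end{example}

\subsection{Reparametrization in One Step}

Assertions (i) and (ii) of the next lemma form the usual inductive step of Yomdin's method. Assertion (iii) is the weighted count that we add to it.

\begin{lemma}\label{lem_step}
There is a constant $C_*=C_*(d,N,r)$ with the following property. Let $L\geq2$, let $u:I^d\rightarrow\R^N$ be a $\CC^r$-map with $\|u\|_r\leq L$, and put $K := C_*L^{d/r}\log L$. Then there is a finite family $\Theta$ of $\CC^r$-maps $\theta:I^d\rightarrow I^d$ whose images cover $I^d$ such that:
\begin{enumerate}
\item[(i)] $\|\theta\|_1\leq1/2$ and $\|u\circ\theta\|_r\leq1/2$ for all $\theta\in\Theta$.
\item[(ii)] Every ball of radius $1$ in $\R^N$ meets $u(\theta(I^d))$ for at most $K$ of the maps $\theta$.
\item[(iii)] $\displaystyle\sum_{\theta\in\Theta}\ \max_{t\in\theta(I^d)}\Delta(Du(t))^{-1}\leq K$.
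\end{enumerate}
\end{lemma}

\begin{proof}
All constants $C$ in this proof depend only on $d,N,r$. Divide $I^d$ into cubes of side $1/\lceil L^{1/r}\rceil$. There are at most $2^dL^{d/r}$ of them. Fix one, let $\alpha$ be the homothety from $I^d$ onto it, and put $v := u\circ\alpha$. Then $\|D^rv\|\leq1$. So the Taylor polynomial $P$ of $v$ at $0$ of degree $r-1$ satisfies
\begin{equation}\label{eq_taylor}
  \sup_{I^d}|v-P|\leq C,\qquad \|v-P\|_r\leq C.
\end{equation}
For each $z\in\Z^N$ such that $A_z := \{t\in I^d : P(t)\in z+I^N\}$ is nonempty, apply Theorem \ref{thm_alg} to the graph $\{(t,P(t)-z) : t\in A_z\}$. This gives at most $C$ maps $\psi:I^d\rightarrow A_z$ whose images cover $A_z$, with $\|\psi\|_r\leq1$ and $\|P\circ\psi\|_r\leq1$. By \eqref{eq_chain} and \eqref{eq_taylor}, $\|v\circ\psi\|_r\leq C$. Now divide $I^d$ into a bounded number of equal cubes, so small that the homotheties $\beta$ onto them satisfy $\|\beta\|_1\leq1/2$ and $\|v\circ\psi\circ\beta\|_r\leq1/2$. Let $\Theta$ consist of all the maps $\theta=\alpha\circ\psi\circ\beta$. Their images cover $I^d$, (i) holds, and at most $C$ of them belong to each pair $(\alpha,z)$.

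If $\theta$ belongs to $(\alpha,z)$, then $u(\theta(I^d))$ lies within distance $C$ of $z$, by \eqref{eq_taylor}. For a given unit ball and a given $\alpha$, this leaves at most $C$ values of $z$, which proves (ii).

To prove (iii), fix $\alpha$ and put $b_z := \min_{A_z}\Delta(DP)$. By \eqref{eq_delta} and \eqref{eq_taylor},
\begin{equation*}
  \Delta(DP(t))\leq C\Delta(Dv(t))\leq C\Delta(Du(\alpha(t))),\qquad t\in I^d.
\end{equation*}
Hence, $1\leq b_z\leq CL^d$. If $\theta$ belongs to $(\alpha,z)$, then $\theta(I^d)\subset\alpha(A_z)$, so $\theta$ contributes at most $C/b_z$ to the sum in (iii). By Lemma \ref{lem_sard}, $\#\{z : b_z\leq b\}\leq Cb$ for all $b\geq1$. Therefore, the $z$ with $2^j\leq b_z<2^{j+1}$ contribute at most $C$ altogether. Only $C\log L$ values of $j$ occur. Summing over $j$ and $\alpha$ gives (iii).
\end{proof}

\subsection{The Covering Theorem}

\begin{theo}\label{thm_cover}
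Let $f_{1,\infty}$ be $\CC^r$-bounded, $1\leq r\leq\infty$, and let $\gamma>dR/r$.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there are $C>0$ and finite Borel partitions $\QC_n$ of $M$ into sets of $\varrho_{1,n}$-diameter less than $\eps$ such that
\begin{equation*}
  \sum_{Q\in\QC_n}\ \sup_{x\in Q}\frac{1}{J_n(x)}\leq Ce^{\gamma n}\qquad\mbox{for all } n\geq1.
\end{equation*}
\item[(b)] There are $\eps>0$ and $C>0$ such that
\begin{equation*}
  \int_{B_n(x,\eps)}J_n\dv\leq Ce^{\gamma n}\qquad\mbox{for all } x\in M,\ n\geq1.
\end{equation*}
\end{enumerate}
\end{theo}

\begin{proof}
If $r=\infty$, we replace it by a finite $r$ with $dR/r<\gamma$. The proof has four steps.

\emph{Step 1: Choice of scales.} For an integer $p\geq1$, put $L := c_rc_M\ell_p$ and $K := C_*L^{d/r}\log L$. As $p\rightarrow\infty$, we have $\frac1p\log K\rightarrow dR/r$. Fix $p$ with $K\leq e^{\gamma p}$. Let $F_k := f_1^{kp}$, and let $g_k$ be the extension of $f^p_{kp+1}$ to $\R^N$, so that $F_{k+1}=g_k\circ F_k$. The maps $\widetilde g_k(y) := \delta^{-1}g_k(\delta y)$ satisfy $\sup\|D^s\widetilde g_k\|=\delta^{s-1}\sup\|D^sg_k\|$. Since $\sup_k\|g_k\|_r<\infty$, it follows from \eqref{eq_ext} that for all sufficiently small $\delta>0$
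\begin{equation}\label{eq_rescaled}
  \|\widetilde g_k\|_r\leq c_M\ell_p\qquad\mbox{for all } k\geq0.
\end{equation}
Fix such a $\delta$. On each tangent space, define
\begin{equation*}
  \bar q_k(v) := \sum_{j=0}^k|DF_j\,v|^2,\qquad \bar J_k := (\det\bar q_k)^{1/2}.
\end{equation*}
If $kp<n\leq(k+1)p$, then $\bar q_k\leq q_n\leq p\ell_1^{2p}\bar q_k$, and thus
\begin{equation}\label{eq_compare}
  \bar J_k\leq J_n\leq(p\ell_1^{2p})^{d/2}\bar J_k.
\end{equation}

\emph{Step 2: A tree of charts.} We construct finite families $\TC_k$, $k\geq0$, of $\CC^r$-maps $\phi:I^d\rightarrow M$ whose images cover $M$ and which satisfy
\begin{equation}\label{eq_chart}
  \|\delta^{-1}F_k\circ\phi\|_r\leq1,\qquad \bar q_k(D\phi(t)w)\leq\delta^2|w|^2\quad(t\in I^d,\ w\in\R^d).
\end{equation}
The family $\TC_0$ is obtained by subdividing a finite atlas. Given $\phi\in\TC_k$, put
\begin{equation*}
  u_\phi := \delta^{-1}F_{k+1}\circ\phi = \widetilde g_k\circ(\delta^{-1}F_k\circ\phi).
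\end{equation*}
By \eqref{eq_chain} and \eqref{eq_rescaled}, $\|u_\phi\|_r\leq L$. Let $\Theta_\phi$ be the family given by Lemma \ref{lem_step} for $u_\phi$. We call the maps $\phi\circ\theta$, $\theta\in\Theta_\phi$, the \emph{children} of $\phi$, and let $\TC_{k+1}$ be the family of all children. Their images cover $M$, and the first condition in \eqref{eq_chart} holds by Lemma \ref{lem_step} (i). The second one holds because
\begin{align*}
  \bar q_{k+1}(D(\phi\circ\theta)w) &= \bar q_k(D\phi\,D\theta\,w)+\delta^2|D(u_\phi\circ\theta)w|^2\\
  &\leq \tfrac14\delta^2|w|^2+\tfrac14\delta^2|w|^2.
\end{align*}

\emph{Step 3: Proof of (a).} The central observation is that
\begin{equation}\label{eq_key}
  \Delta(Du_\phi(t))\leq\frac{\bar J_{k+1}(\phi(t))}{\bar J_k(\phi(t))}\qquad\mbox{for all } \phi\in\TC_k,\ t\in I^d.
\end{equation}
To see this, let $x := \phi(t)$, and let $V$ be the space $T_xM$ with the Euclidean structure $\bar q_k$. Consider the linear maps
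\begin{equation*}
  A := DF_{k+1}(x):V\rightarrow\R^N,\qquad B := \delta^{-1}D\phi(t):\R^d\rightarrow V.
\end{equation*}
In an orthonormal basis of $V$, the forms $\bar q_k$ and $\bar q_{k+1}$ have the matrices $\id$ and $\id+A^*A$. So the right-hand side of \eqref{eq_key} equals $\Delta(A)$. We have $Du_\phi(t)=AB$, and $\|B\|\leq1$ by \eqref{eq_chart}. Hence, \eqref{eq_key} follows from \eqref{eq_delta}.

For $\phi\in\TC_k$, let $w_k(\phi)$ be the maximum of $1/\bar J_k$ on $\phi(I^d)$. By \eqref{eq_key} and Lemma \ref{lem_step} (iii),
\begin{equation*}
  \sum_{\theta\in\Theta_\phi}w_{k+1}(\phi\circ\theta)\leq w_k(\phi)\sum_{\theta\in\Theta_\phi}\ \max_{\theta(I^d)}\Delta(Du_\phi)^{-1}\leq Kw_k(\phi).
\end{equation*}
Since $\bar J_0=1$, induction yields
\begin{equation}\label{eq_weights}
  \sum_{\phi\in\TC_k}w_k(\phi)\leq K^k\,\#\TC_0.
\end{equation}
Given $n$, take $k$ with $kp<n\leq(k+1)p$. By \eqref{eq_chart}, $\|D(f_1^i\circ\phi)\|\leq\ell_1^p\delta$ for $\phi\in\TC_k$ and $i<n$. So $\phi(I^d)$ has $\varrho_{1,n}$-diameter at most $\sqrt d\,\ell_1^p\delta$, which is less than $\eps$ if $\delta$ was chosen small enough. Enumerate these compact sets and remove from each one its predecessors. This gives a partition $\QC_n$. Now (a) follows from \eqref{eq_compare}, \eqref{eq_weights} and $K^k\leq e^{\gamma n}$.

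\emph{Step 4: Proof of (b).} We take $\eps := \delta$, and $n,k$ as before. Let $j<k$, and suppose that the image of a child $\phi\circ\theta$ of $\phi\in\TC_j$ meets $B_n(x,\delta)$. Then so does the image of $\phi$, and $u_\phi(\theta(I^d))$ meets the unit ball centered at $\delta^{-1}F_{j+1}(x)$. By Lemma \ref{lem_step} (ii) and induction, at most $K^k\#\TC_0$ members of $\TC_k$ have an image meeting $B_n(x,\delta)$. For each of them, the area formula and \eqref{eq_chart} give
\begin{equation*}
  \int_{\phi(I^d)}\bar J_k\dv\leq\int_{I^d}\det\bigl(\bar q_k\circ D\phi(t)\bigr)^{1/2}\rmd t\leq\delta^d.
\end{equation*}
Together with \eqref{eq_compare}, this proves (b).
\end{proof}

\begin{remark}
By (a), the set $\{J_n\leq b\}$ can be covered by $Ce^{\gamma n}b$ Bowen-balls, however small its volume is. This cannot be deduced from a pointwise lower bound for the volume of these balls. For instance, on $\T$ let $f_1(x)=\frac14\sin^2(\pi x)$ and $f_n(x)=2x$ for $n\geq2$. Then $J_n(0)=1$, while $\vol(B_n(0,\eps))$ is of order $2^{-n/2}$ for small $\eps$.
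\end{remark}

\section{Relation to Metric Entropy}\label{sec_entropy}

\subsection{The Margulis-Ruelle Inequality}

\begin{theo}\label{thm_ruelle}
Let $f_{1,\infty}$ be $\CC^r$-bounded, $1\leq r\leq\infty$. Then $h(\mu)\leq\chi(\mu)+dR/r$ for every Borel probability measure $\mu$. In particular, for a $\CC^\infty$-bounded NDS it holds that
\begin{equation*}
  h(\mu)\leq\chi(\mu)\leq\int\sum_{i=1}^d\lambda_i^+\rmd\mu.
\end{equation*}
\end{theo}

\begin{proof}
Let $\gamma>dR/r$, $\zeta>0$ and $\PC_{1,\infty}\in\EM$. Take $\delta$ from Lemma \ref{lem_mis} (ii), and take the partitions $\QC_n$ from Theorem \ref{thm_cover} (a) with $\eps=\delta$. Put $w_Q := \sup_Q1/J_n$. Summing over the $Q\in\QC_n$ of positive measure and using Jensen's inequality, we obtain
\begin{equation*}
  H_\mu(\QC_n)-\int\log J_n\rmd\mu\leq\sum_Q\mu(Q)\log\frac{w_Q}{\mu(Q)}\leq\log\sum_Qw_Q\leq\gamma n+\log C.
\end{equation*}
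Consequently,
\begin{equation}\label{eq_upper}
  H_\mu(\PC^n)\leq\int\log J_n\rmd\mu+(\gamma+\zeta)n+\log C.
\end{equation}
This gives $h(f_{1,\infty};\PC_{1,\infty})\leq\chi(\mu)+\gamma+\zeta$, and the first assertion follows. The second one then follows from Proposition \ref{prop_lyap}.
\end{proof}

\subsection{Pesin's Formula}

\begin{lemma}\label{lem_lower}
Let $\eps,\gamma>0$. Assume that for every $\eta\in(0,1)$ there are a Borel set $G$ with $\mu(G)>1-\eta$ and a constant $C\geq1$ such that
\begin{equation*}
  \int_{B_n(x,\eps)\cap G}J_n\rmd\mu\leq Ce^{\gamma n}
\end{equation*}
for all sufficiently large $n$ and all $x$. Then every sequence $\PC_{1,\infty}$ of finite Borel partitions into sets of diameter less than $\eps$ satisfies
\begin{equation}\label{eq_lower}
  \limsup_{n\rightarrow\infty}\frac1n\left(\int\log J_n\rmd\mu-H_\mu(\PC^n)\right)\leq\gamma.
\end{equation}
In particular, $h(\mu)\geq\chi(\mu)-\gamma$.
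\end{lemma}

\begin{proof}
Let $\PC^n(x)$ be the element of $\PC^n$ containing $x$, and put $U_n(x) := J_n(x)\mu(\PC^n(x))$. The difference in \eqref{eq_lower} equals $\int\log U_n\rmd\mu$. Every element of $\PC^n$ lies in a ball $B_n(x,\eps)$. Hence, for large $n$,
\begin{equation*}
  \int_GU_n\rmd\mu=\sum_{P\in\PC^n}\mu(P)\int_{P\cap G}J_n\rmd\mu\leq Ce^{\gamma n}.
\end{equation*}
By Jensen's inequality, $\int_G\log U_n\rmd\mu\leq\gamma n+\log(C/\mu(G))$. By \eqref{eq_apriori}, the integral of $\log U_n$ over $M\backslash G$ is at most $\eta c_0n$. Letting first $n\rightarrow\infty$ and then $\eta\rightarrow0$ gives \eqref{eq_lower}. By Lemma \ref{lem_mis} (i), we can choose $\PC_{1,\infty}$ in $\EM$, which proves the last assertion.
\end{proof}

\begin{theo}\label{thm_pesin}
Let $f_{1,\infty}$ be $\CC^r$-bounded, $1\leq r\leq\infty$, and let $\mu$ be absolutely continuous with respect to $\vol$. Then $|h(\mu)-\chi(\mu)|\leq dR/r$. In particular, for a $\CC^\infty$-bounded NDS it holds that
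\begin{equation*}
  h(\mu)=\limsup_{n\rightarrow\infty}\frac{1}{2n}\int\log\det\left(\sum_{i=0}^{n-1}Df_1^i(x)^*Df_1^i(x)\right)\rmd\mu(x),
\end{equation*}
and this number equals $\int\sum_i\lambda_i^+\rmd\mu$ if $\mu$-almost every point is regular.
\end{theo}

\begin{proof}
Let $\gamma>dR/r$, and take $\eps$ from Theorem \ref{thm_cover} (b). For every $\eta$, the density of $\mu$ is bounded on a set $G$ with $\mu(G)>1-\eta$. So Lemma \ref{lem_lower} applies and gives $h(\mu)\geq\chi(\mu)-\gamma$. The rest follows from Theorem \ref{thm_ruelle} and Proposition \ref{prop_lyap}.
\end{proof}

\begin{remark}
The estimates \eqref{eq_upper} and \eqref{eq_lower} compare $H_\mu(\PC^n)$ with $\int\log J_n\rmd\mu$ at all large times. Hence, both theorems remain true if $h$ and $\chi$ are defined with lower limits, or along any fixed sequence of times.
\end{remark}

The formula also has a pointwise version, in the spirit of the theorem of Brin and Katok \cite{BKa}.

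\begin{theo}\label{thm_local}
Let $f_{1,\infty}$ be $\CC^\infty$-bounded and let $\mu$ be a Borel probability measure. Then for $\mu$-almost every $x$ and all $\eps>0$ it holds that
\begin{equation*}
  \liminf_{n\rightarrow\infty}\frac1n\log\bigl(J_n(x)\,\mu(B_n(x,\eps))\bigr)\geq0.
\end{equation*}
If $\mu$ is absolutely continuous, then for $\mu$-almost every $x$
\begin{equation*}
  \lim_{\eps\searrow0}\limsup_{n\rightarrow\infty}\frac1n\bigl|\log\mu(B_n(x,\eps))+\log J_n(x)\bigr|=0.
\end{equation*}
\end{theo}

\begin{proof}
Put $V_n(x) := J_n(x)\mu(B_n(x,\eps))$ and let $\gamma>0$. If $x\in Q\in\QC_n$, with $\QC_n$ as in Theorem \ref{thm_cover} (a), then $Q\subset B_n(x,\eps)$. Therefore,
\begin{equation*}
  \int V_n^{-1}\rmd\mu\leq\sum_{Q\in\QC_n}\sup_Q\frac{1}{J_n}\leq Ce^{\gamma n}.
\end{equation*}
By Markov's inequality and the Borel-Cantelli lemma, $\mu$-almost every $x$ satisfies $V_n(x)\geq e^{-2\gamma n}$ for all large $n$. If $\eps$ is small enough, depending on $\gamma$, then Fubini's theorem and Theorem \ref{thm_cover} (b) give
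\begin{equation*}
  \int V_n\dv=\int\int_{B_n(y,\eps)}J_n\dv\rmd\mu(y)\leq Ce^{\gamma n}.
\end{equation*}
So $\vol$-almost every $x$ satisfies $V_n(x)\leq e^{2\gamma n}$ for all large $n$. Both assertions follow by taking $\gamma$ and $\eps$ rational and using that $V_n$ is monotone in $\eps$.
\end{proof}

\subsection{Singular Measures}

For an arbitrary measure, the gap between $h$ and $\chi$ is controlled by the lower Hausdorff dimension
\begin{equation*}
  \dim\mu := \mathop{\mathrm{ess\,inf}}_{x}\ \liminf_{\rho\searrow0}\frac{\log\mu(B(x,\rho))}{\log\rho}\in[0,d].
\end{equation*}
Here $B(x,\rho)$ is the open $\varrho$-ball, and the essential infimum refers to $\mu$. To show this, we need a mean value inequality for $J_n$.

\begin{lemma}\label{lem_mean}
Let $f_{1,\infty}$ be $\CC^\infty$-bounded, $R'>R$ and $\rho_n := e^{-R'n}$. Then there is $C>0$ such that for all sufficiently large $n$ and all $x\in M$
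\begin{equation*}
  J_n(x)\leq C\rho_n^{-d}\int_{B(x,\rho_n)}J_n\dv.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $R_0\in(R,R')$ and $p$ with $c_M\ell_p\leq\Lambda := e^{pR_0}$. Let $g_k$ be the extension of $f^p_{kp+1}$, and let $a_{s,k} := \sup\|D^s(g_{k-1}\circ\cdots\circ g_0)\|$. Then $a_{1,k}\leq\Lambda^k$. For $s\geq2$, the chain rule gives
\begin{equation*}
  a_{s,k+1}\leq\Lambda a_{s,k}+C_s\sum a_{s_1,k}\cdots a_{s_j,k},
\end{equation*}
where the sum runs over all $j\geq2$ and all positive integers with $s_1+\cdots+s_j=s$. Since $\Lambda>1$, induction on $s$ yields $a_{s,k}\leq C_s\Lambda^{sk}$, with new constants $C_s$. Composing with fewer than $p$ further maps and with the exponential map, we find that $\|D^s(f_1^i\circ\exp_x)\|\leq C_se^{sR_0n}$ on the unit ball of $T_xM\cong\R^d$, for all $i<n$ and all $x$.

Define $\Phi := (f_1^i\circ\exp_x)_{0\leq i<n}$, with values in $\R^{nN}$, and $W := \partial_1\Phi\wedge\cdots\wedge\partial_d\Phi$. On the unit ball we have
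\begin{equation*}
  |W|=(J_n\circ\exp_x)\,|\det D\exp_x|,\qquad \|D^sW\|\leq C_sn^{d/2}e^{(d+s)R_0n}.
\end{equation*}
Fix $s$ with $s(R'-R_0)>dR_0$, and put $w(t) := \langle W(\rho_nt),W(0)\rangle/|W(0)|$ for $|t|\leq1$. Then $\sup\|D^sw\|\rightarrow0$ as $n\rightarrow\infty$, uniformly in $x$. So $w$ differs by $o(1)$ from its Taylor polynomial of degree $s-1$ at $0$. All norms on the space of such polynomials are equivalent. Hence, once $\rho_n$ is smaller than the injectivity radius,
\begin{equation*}
  J_n(x)=w(0)\leq C\int_{|t|<1}|w(t)|\rmd t+o(1)\leq C\rho_n^{-d}\int_{B(x,\rho_n)}J_n\dv+o(1).
\end{equation*}
Since $J_n\geq1$, the last term can be absorbed into the left-hand side.
\end{proof}

\begin{theo}\label{thm_dim}
For a $\CC^\infty$-bounded NDS and every Borel probability measure $\mu$ it holds that
\begin{equation*}
  \chi(\mu)-(d-\dim\mu)R\leq h(\mu)\leq\chi(\mu).
\end{equation*}
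In particular, $h(\mu)=\chi(\mu)$ whenever $\dim\mu=d$.
\end{theo}

\begin{proof}
Only the first inequality remains to be proved. Let $\sigma<\dim\mu$, $R'>R$ and $\gamma>0$, and choose $\eps$ such that Theorem \ref{thm_cover} (b) holds with radius $2\eps$. Given $\eta$, there are $\rho_*>0$ and a Borel set $G$ with $\mu(G)>1-\eta$ such that $\mu(B(x,\rho))\leq\rho^\sigma$ for $x\in G$ and $\rho\leq\rho_*$. Then $\mu(G\cap B(y,\rho_n))\leq(2\rho_n)^\sigma$ for all large $n$ and all $y\in M$. Since $R'>R$, the $\rho_n$-neighborhood of $B_n(x,\eps)$ lies in $B_n(x,2\eps)$ for large $n$. Lemma \ref{lem_mean} and Fubini's theorem give
\begin{align*}
  \int_{B_n(x,\eps)\cap G}J_n\rmd\mu &\leq C\rho_n^{-d}\int_{B_n(x,2\eps)}J_n(y)\,\mu(G\cap B(y,\rho_n))\dv(y)\\
  &\leq C'e^{((d-\sigma)R'+\gamma)n}.
\end{align*}
By Lemma \ref{lem_lower}, $h(\mu)\geq\chi(\mu)-(d-\sigma)R'-\gamma$. Now let $\sigma\rightarrow\dim\mu$, $R'\rightarrow R$ and $\gamma\rightarrow0$.
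\end{proof}

The lower bound is attained by every ergodic invariant measure of $x\mapsto2x$ on $\T^d$, for which $h(\mu)=\dim\mu\cdot\log2$.

\section{Systems of Finite Smoothness}\label{sec_finite}

In this section, we fix a finite $r\geq1$ and show that the error terms in Theorems \ref{thm_ruelle} and \ref{thm_pesin} are optimal. We use two classical devices. The first is a $\CC^r$-function with a large set of critical values (cf.~\cite{Whi,Yo1}). The second is a rapid oscillation of small amplitude, as in the examples for Yomdin's volume estimate \cite{Yo2}. An autonomous example related to Proposition \ref{prop_sharp} (ii) is given in \cite{Bu2}.

\begin{lemma}\label{lem_cantor}
For every $\eta\in(0,1)$ there are a compact set $Z\subset\T$ with $\vol(Z)>1-\eta$ and a $\CC^r$-function $\varphi:\T\rightarrow[-\frac18,\frac18]$ with $\|\varphi\|_r\leq1$ and $\varphi'=0$ on $Z$, such that for every $\tau>r$ there is $c>0$ with
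\begin{equation*}
  |\varphi(x)-\varphi(y)|\geq c\,\varrho(x,y)^\tau\qquad\mbox{for all } x,y\in Z.
\end{equation*}
\end{lemma}

\begin{proof}
Start with $[0,1-\eta/2]$. In step $k\geq1$, remove from the middle of each of the $2^{k-1}$ remaining intervals an open gap of length $l_k := \eta2^{-k-1}k^{-2}$. The gaps have total length less than $\eta/2$. Let $Z$ be the remaining set. Take a smooth function $\beta\geq0$ with compact support in $(0,1)$ and integral $1$. Put $\psi := 0$ on $Z$, and $\psi(x) := k^{-1}l_k^{r-1}\beta((x-a)/l_k)$ on each gap $(a,a+l_k)$ of step $k$. These bumps have disjoint supports and $\CC^{r-1}$-norms of order $1/k$, so $\psi$ is of class $\CC^{r-1}$. Extend $x\mapsto\int_0^x\psi$ to a $\CC^r$-function on $\T$, and let $\varphi$ be a sufficiently small positive multiple of it. If $x<y$ in $Z$ are first separated in step $k$, then $y-x\leq2^{1-k}$ and $\int_x^y\psi\geq k^{-1}l_k^r$. This gives the inequality.
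\end{proof}

\begin{prop}\label{prop_sharp}
For every $d\geq1$, each of the following occurs for some $\CC^r$-bounded NDS on $\T^d$ with $R=\log2$:
\begin{enumerate}
\item[(i)] There is an absolutely continuous $\mu$ with $h(\mu)=dR/r$, although $\chi(\mu)=0$ and all Lyapunov exponents are negative $\mu$-almost everywhere.
\item[(ii)] $h(\vol)=0$, although $\chi(\vol)=dR/r$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $\varphi$ and $Z$ from Lemma \ref{lem_cantor} with $\eta=1/2$. Put $f_1(x) := (\varphi(x_1),\ldots,\varphi(x_d))$ and $f_n(x) := 2x$ for $n\geq2$. Let $\mu$ be the normalized volume on $Z^d$. On $Z^d$ we have $Df_1=0$, so $J_n=1$ and all exponents are $-\infty$. If $x,y\in Z^d$ and $\varrho_{1,n}(x,y)<1/4$ with $n\geq2$, then $|\varphi(x_j)-\varphi(y_j)|<2^{-n}$ for all $j$. Hence, for every $\tau>r$, sets of $\varrho_{1,n}$-diameter less than $1/4$ have $\mu$-measure at most $C_\tau2^{-dn/\tau}$. By Lemma \ref{lem_mis} (i), $h(\mu)\geq(d/r)\log2$. Equality follows from Theorem \ref{thm_ruelle}.

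For (ii), first let $d=1$. The sequence consists of consecutive stages $j=1,2,\ldots$, depending on integers $m_j$. With $\omega_j := 2^{m_j}$, stage $j$ consists of the map
\begin{equation}\label{eq_osc}
  x\mapsto2^{-j}(2\pi\omega_j)^{-r}\sin(2\pi\omega_jx),
\end{equation}
followed by $rm_j$ copies of $x\mapsto2x$. This NDS is $\CC^r$-bounded. During stage $j$, the image of $\T$ stays within distance $2^{-j}$ of $0$. So the topological entropy vanishes, and $h(\vol)=0$.

Let $t_j$ be the number of maps in the first $j$ stages, and put $F := f_1^{t_{j-1}}$. Then
\begin{equation*}
  (f_1^{t_j})'(x)=2^{-j}(2\pi)^{1-r}\omega_j\cos(2\pi\omega_jF(x))F'(x).
\end{equation*}
The map $F$ is real-analytic and nonconstant. So $F'\neq0$ almost everywhere, and the push-forward of $\vol$ by $F$ is absolutely continuous. By the Riemann-Lebesgue lemma, the distribution of $\omega_jF$ modulo $1$ tends to the uniform one as $m_j\rightarrow\infty$. Hence, there is $b_j>0$ such that, for all large $m_j$, we have $|(f_1^{t_j})'|\geq b_j2^{m_j}$ on a set of volume at least $1-2^{-j}$. Choose such an $m_j$ with $m_j\geq j(1+t_{j-1}+|\log b_j|)$. Since $t_j=t_{j-1}+1+rm_j$ and $J_{t_j+1}\geq\max\{1,|(f_1^{t_j})'|\}$, we get $\chi(\vol)\geq(\log2)/r$.

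For general $d$, take the $d$-fold product of this system. Its entropy is zero, and its orbit Jacobian is the product of those of the factors. So $\chi(\vol)\geq dR/r$, and equality follows from Theorem \ref{thm_pesin}.
\end{proof}

These examples use critical points. However, both theorems fail for finite $r$ also in the setting closest to Pesin's original one.

\begin{prop}\label{prop_conservative}
Each of the following occurs for some $\CC^r$-bounded sequence of volume-preserving diffeomorphisms of $\T^3$:
\begin{enumerate}
\item[(i)] $h(\vol)>\int\sum_i\lambda_i^+\dv$.
\item[(ii)] $h(\vol)<\chi(\vol)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ and $\kappa$ be as in Example \ref{ex_linear}, and let $e_+,e_-$ be orthonormal eigenvectors for $\kappa$ and $\kappa^{-1}$. On $\T\times\T^2$ consider the volume-preserving diffeomorphisms
\begin{equation*}
  \bar A(x,y) := (x,Ay),\qquad S_j(x,y) := (x,y+\varphi_j(x)e_+),
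\end{equation*}
where the functions $\varphi_j$ with $\|\varphi_j\|_r\leq1$ are specified below. Put $T := 2r+3$. Stage $j$ depends on an integer $m=m_j$ and has three parts:
\begin{enumerate}
\item[(1)] Repeat $m$ times: $T-1$ identities followed by $\bar A$.
\item[(2)] Apply $\bar A^{-1}$ $m$ times, then $S_j$, then $\bar A$ $m$ times.
\item[(3)] Apply $\bar A^{-1}$ $m$ times, then $S_j^{-1}$.
\end{enumerate}
Each stage composes to the identity. At a time $n$ in stage $j$, the map $f_1^n$ is either $\bar A^{a_n}$ or $\bar A^{a_n}\circ S_j$, where $0\leq a_n\leq\min\{m_j,n/T\}$. Let $n_j-1$ be the time at which part (2) of stage $j$ ends. We let $m_j$ grow so fast that $n_j/m_j\rightarrow T+2$ and $(\log C_j)/m_j\rightarrow0$, where the constants $C_j\geq1$ below do not depend on $m_j$.

For (i), take $\varphi_j$ and $Z_j$ from Lemma \ref{lem_cantor} with $\eta=2^{-j}$. Almost every $x$ lies in $Z_j$ for all large $j$. At such points, $Df_1^n=D\bar A^{a_n}$ for all large $n$, and hence $\sum_i\lambda_i^+\leq(\log\kappa)/T$.

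Now let $(x,y),(x',y')\in Z_j\times\T^2$ have $\varrho_{1,n_j}$-distance less than $1/8$, and let $v\in\R^2$ be the shortest lift of $y-y'$. Since $\|A\|<3$, part (1) shows inductively that $|A^iv|<1/8$ for $0\leq i\leq m$. The vector $v' := v+(\varphi_j(x)-\varphi_j(x'))e_+$ has length less than $3/8$, so it is the shortest lift of the difference after $S_j$ is applied. Part (2) then shows that $|A^mv'|<1/8$. It follows that
\begin{equation*}
  |\langle v,e_+\rangle|\leq\kappa^{-m},\qquad |\varphi_j(x)-\varphi_j(x')|\leq\kappa^{-m}.
\end{equation*}
Let $\nu_j$ be the normalized volume on $Z_j\times\T^2$. By Lemma \ref{lem_cantor} with $\tau=r+1$, sets of $\varrho_{1,n_j}$-diameter less than $1/8$ have $\nu_j$-measure at most $C_j\kappa^{-m(r+2)/(r+1)}$. Take $\PC_{1,\infty}$ from Lemma \ref{lem_mis} (i) with $\mu=\vol$ and $\eps=1/8$. Concavity of the entropy gives $H_{\vol}(\PC^{n_j})\geq(1-2^{-j})H_{\nu_j}(\PC^{n_j})$. Therefore,
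\begin{equation*}
  h(\vol)\geq\frac{r+2}{(r+1)(T+2)}\log\kappa>\frac{\log\kappa}{T},
\end{equation*}
where we used that $(r+2)T=(r+1)(T+2)+1$.

For (ii), let $\varphi_j$ be the function \eqref{eq_osc} with $\omega_j := \lceil\kappa^{m_j/r}\rceil$. During stage $j$, the map $f_1^n$ is within distance $2^{-j}$ of $\bar A^{a_n}$. So for every $\eps>0$ there is $c>0$, independent of $n$, such that boxes with side $c\kappa^{-n/T}$ in the direction $e_+$ and side $c$ in the two orthogonal directions have $\varrho_{1,n}$-diameter less than $\eps$. This gives $h(\vol)\leq h_{\tp}(f_{1,\infty})\leq(\log\kappa)/T$.

On the other hand, consider a tangent vector $v=(v_0,v_+e_++v_-e_-)$ at $(x,y)$. The terms of $q_{n_j}$ at time $0$ and at the ends of parts (1) and (2) give
\begin{equation*}
  q_{n_j}(v)\geq v_-^2+\kappa^{2m}v_+^2+\kappa^{2m}(v_++\varphi_j'(x)v_0)^2.
\end{equation*}
Taking determinants, we obtain
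\begin{equation*}
  J_{n_j}(x,y)\geq\kappa^{2m}|\varphi_j'(x)|\geq C_j^{-1}\kappa^{m(r+1)/r}|\cos(2\pi\omega_jx)|.
\end{equation*}
Since $\int_0^1\log|\cos(2\pi\omega_jx)|\rmd x=-\log2$, it follows that
\begin{equation*}
  \chi(\vol)\geq\frac{r+1}{r(T+2)}\log\kappa>\frac{\log\kappa}{T}\geq h(\vol),
\end{equation*}
which completes the proof.
\end{proof}

\section{Concluding Remarks and Open Questions}

For $\CC^\infty$-bounded systems, the metric entropy of an absolutely continuous measure is determined by the first derivatives along orbits, without any recurrence in time. The Lyapunov exponents still bound it, but the exact value is given by the orbit Jacobian. We mention three questions that our results leave open:
\begin{itemize}
\item In the stationary theory, equality in the Margulis-Ruelle inequality characterizes the SRB measures. Theorem \ref{thm_dim} gives a sufficient condition for $h(\mu)=\chi(\mu)$. Is there a geometric condition which is also necessary?
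\item The error $dR/r$ is optimal for general maps, but the gaps obtained in Proposition \ref{prop_conservative} are much smaller. What is the optimal error for volume-preserving diffeomorphisms, in particular on surfaces?
\item For random systems, uniform bounds on the derivatives are usually replaced by integrability conditions. It would be natural to extend Theorem \ref{thm_cover} to sequences for which only the time averages of $\log^+\|\widehat f_n\|_r$ are controlled.
\end{itemize}

\end{document}
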